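# Massively Parallel Algorithms for Optimal Bipartite Edge Coloring

Claude

*Autonomous unpublished manuscript*

## Abstract

An edge coloring partitions the edges of a graph into matchings. By Kőnig's theorem, a bipartite graph of maximum degree $\Delta$ can be partitioned into $\Delta$ matchings, which is optimal. In the massively parallel computation (MPC) model with near-linear memory per machine, the best published constant-round algorithm uses $\Delta+\widetilde O(\Delta^{3/4})$ colors. Optimal colorings are obtained by simulating PRAM algorithms, at a cost of polylogarithmically many rounds.

For graphs with $n$ vertices and $m$ edges, using $O(n\log^4 n)$ words per machine and $O(m\log n)$ words in total, we give:

- A randomized $O(1)$-round algorithm that colors every simple bipartite graph with **exactly $\Delta$ colors**.
- A randomized $O(1)$-round algorithm that colors every simple graph with $\Delta+O(\sqrt{\Delta\log n})$ colors.

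Both results follow from a constant-round procedure that splits a regular bipartite graph into exactly regular subgraphs of polylogarithmic degree.

## 1 Introduction & Related Work

A proper edge coloring gives distinct colors to edges that share an endpoint, so it needs at least $\Delta$ colors. Kőnig [18] proved that $\Delta$ colors suffice in bipartite graphs, and Vizing [24] proved that $\Delta+1$ suffice in all simple graphs. The bipartite case describes the scheduling of transfers between senders and receivers, and the routing of permutations in switching networks [20].

Sequentially, both bounds are attained in near-linear time [5, 2]. On a PRAM, Lev, Pippenger and Valiant [20] attain Kőnig's bound in polylogarithmic time. Two recent preprints do the same for Vizing's bound [25, 26].

We work in the *MPC model* [16]. The edges are distributed among machines that each hold $S$ words of $O(\log n)$ bits. In a round, every machine performs a local computation and then sends and receives at most $S$ words. Our interest is in the near-linear regime, $S=\widetilde O(n)$.

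**Edge coloring in a constant number of rounds.** Harvey, Liaw and Liu [12] obtained $(1+o(1))\Delta$ colors in $O(1)$ rounds with $S=n^{1+\Omega(1)}$. Behnezhad et al. [4] obtained $\Delta+\widetilde O(\Delta^{3/4})$ colors with $S=O(n)$. Both algorithms split the graph at random and give the pieces separate palettes. The degree fluctuations of the pieces then turn into extra colors.

**Exact colorings by repeated halving.** The classical way to avoid this loss is to split along Euler tours [8, 20], which halves even degrees exactly. It takes about $\log\Delta$ successive splits to reach pieces that fit on a machine. In the congested clique, Forster and de Vos [7] compute one Eulerian orientation deterministically in $O(\log n\log^* n)$ rounds.

This raises the question of whether a constant-round algorithm must waste colors. We show that on bipartite graphs it need not waste any.

### Our Results and Approach in Brief

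> **Theorem 1.** There is a randomized MPC algorithm that, w.h.p., computes a $\Delta$-edge coloring of any simple bipartite graph in $O(1)$ rounds. It uses $O(n\log^4 n)$ words per machine and $O(m\log n)$ words in total.

For general graphs we improve the number of colors, but we do not reach Vizing's bound.

> **Theorem 2.** Within the same bounds on rounds and memory, any simple graph can be edge colored, w.h.p., with $\Delta+O(\sqrt{\Delta\log n})$ colors.

Both theorems are derived from the regular case.

> **Theorem 3.** Let $G$ be a $\Delta$-regular bipartite multigraph with $N$ vertices and at most $\mu\le\Delta$ parallel edges between any two vertices, and let $n\ge\max\{N,\Delta\}$. There is a randomized MPC algorithm that, w.h.p., partitions $G$ into $\Delta$ perfect matchings in $O(1)$ rounds. It uses $O(N(\mu+\log^4 n))$ words per machine and $O(N\Delta)$ words in total.

All local computations take polynomial time. By Lenzen's routing [19], Theorems 1 and 2 also give $O(1)$-round algorithms in the congested clique with messages of $O(\log^5 n)$ bits.

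| | Graphs | Colors | Rounds | Words per machine |
|---|---|---|---|---|
| Simulating [20] | bipartite | $\Delta$ | $\operatorname{polylog} n$ | $n^{\Omega(1)}$ |
| **This work** | bipartite | $\Delta$ | $O(1)$ | $O(n\log^4 n)$ |
| Harvey et al. [12] | general | $(1+o(1))\Delta$ | $O(1)$ | $n^{1+\Omega(1)}$ |
| Behnezhad et al. [4] | general | $\Delta+\widetilde O(\Delta^{3/4})$ | $O(1)$ | $O(n)$ |
| **This work** | general | $\Delta+O(\sqrt{\Delta\log n})$ | $O(1)$ | $O(n\log^4 n)$ |

**Our Approach.** We split a regular graph into $q=\Delta/\operatorname{polylog} n$ groups of edges, each of them *exactly* regular. A group fits on one machine, which colors it optimally. We start from a nearly regular split and repair all the groups at once, by moving edges between them.

A repair is a flow, and it is possible only if every cut has enough edges to carry it. We therefore distinguish the *dense* edges, which lie in highly connected induced subgraphs, from the remaining *sparse* edges.

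**Handling the Sparse Edges.** There are only $O(N\mu)$ sparse edges, and one machine collects all of them. It distributes them among the groups so that the error they cause is zero on each highly connected component, and small on each cut of such a component.

**Handling the Dense Edges.** The dense edges choose their groups at random. The errors of the groups sum to zero, so they can be cancelled by averaging over the dimensions of a hypercube whose nodes are the groups. Averaging is linear, so the transfers for all $\log q$ dimensions are known in advance. Each transfer is given its own private supply of edges, and they all run simultaneously.

**Rounding along a Thin Forest.** The planned transfers are fractional. Rounding them vertex by vertex does not work, since the errors can add up on a large vertex set with a small boundary. Instead, we express every transfer as a flow on one common spanning forest, which contains only a tiny fraction of each cut. The rounding then splits into independent problems, one for each forest edge, and its error is small on all cuts.

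**Earlier ideas that we use.** The strong components are those of Benczúr and Karger [3], and the sampling argument is Karger's [13]. That a simple graph of large minimum degree has few edges between its well-connected parts is the theme of [17, 23]. Goel, Kapralov and Khanna [10] combined a decomposition with cut sampling to find one perfect matching in a regular bipartite graph. Thin trees are a standard tool for the asymmetric traveling salesman problem [1]. Hypercube averaging is the dimension exchange method of load balancing [6]. Theorem 2 uses the reduction to bipartite graphs by repeated bisection of the vertices, which goes back to Karloff and Shmoys [15].

**Graph Notations.** We orient every edge of a bipartite graph from the left side to the right side. Let $\sigma\in\mathbb Z^V$ be $-1$ on the left and $+1$ on the right. For a vector $y$ on the edges, $\partial y(v)$ is the total value entering $v$ minus the total value leaving $v$. We identify an edge set with its indicator vector. Thus
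$$X\text{ is a }d\text{-regular spanning subgraph}\iff \partial X=d\sigma .$$
For $x\in\mathbb R^V$ and $U\subseteq V$, let $x(U)=\sum_{v\in U}x(v)$. The edges of $X$ that enter, leave and cross $U$ are denoted by $\delta^{in}_X(U)$, $\delta^{out}_X(U)$ and $\delta_X(U)$. Hence $\partial X(U)=|\delta_X^{in}(U)|-|\delta_X^{out}(U)|$. Edge connectivity always ignores the orientation.

We put $L=\lceil\log_2 n\rceil$. "W.h.p." means with probability at least $1-n^{-c}$ for an arbitrary fixed $c$, on which the other constants depend.

Sorting and prefix sums take $O(1)$ rounds and linear total memory when $S$ is at least a fixed power of the input size [11]. We use them to compute degrees, to attach vertex labels to edges, and to copy data. Several small tasks may share one physical machine. We assume that there are no isolated vertices and that the bipartition is given. Otherwise, it can be read off a spanning forest, which is computable in $O(1)$ rounds [22].

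**Road-Map.** Section 2 separates the sparse edges from the dense ones and builds the thin forest. Section 3 distributes the sparse edges. Section 4 distributes the dense edges and proves Theorem 3. Section 5 derives Theorems 1 and 2. The standard facts that we rely on are stated in Appendix A.

## 2 Dividing $G$ into Sparse and Dense Parts

In Sections 2–4, $G=(V,E)$ is as in Theorem 3. Let $C$ be the integer constant of Lemma A.3, and set
$$C_0=2048\,C,\qquad D=24\,C_0L^4,\qquad \varepsilon=\frac1{32L}.$$
If $\Delta\le 2D$, one machine collects $G$ and colors it. So assume that $\Delta>2D$. Let $q=2^\ell$ be the power of two with $D\le\Delta/q<2D$, and let
$$\lambda=C_0\,qL^4 .$$
Then $1\le\ell\le L$ and $24\lambda\le\Delta\le N\mu$.

The groups are indexed by $i\in\{0,1\}^\ell$. Fix target degrees $d_i\in\{\lfloor\Delta/q\rfloor,\lceil\Delta/q\rceil\}$ with sum $\Delta$, and put $p_i=d_i/\Delta$. Note that
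$$\frac1{2q}\le p_i\le\frac2q. \tag{1}$$
One machine serves as the *coordinator*.

### 2.1 Computing the Strong Components

**Definition 4.** A *$\kappa$-component* is a maximal vertex set that is a singleton or induces a $\kappa$-edge-connected subgraph. The $\kappa$-components form a partition of $V$, denoted by $\mathcal P_\kappa$. An edge is *dense* if it lies inside a member of $\mathcal P_\lambda$, and *sparse* otherwise. We write $E_{dense}$ and $F$ for the dense and the sparse edges.

The partition $\mathcal P_\kappa$ is produced by the following *splitting process*. Start with the single part $V$. As long as some part induces a subgraph having a cut with fewer than $\kappa$ edges, split the part along that cut. No $\kappa$-edge-connected subgraph is ever divided, so the process ends with $\mathcal P_\kappa$ after $|\mathcal P_\kappa|-1$ splits. In particular, at most $\kappa|\mathcal P_\kappa|$ edges join different $\kappa$-components.

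**Claim 5.** If $1\le\kappa\le\Delta/4$, then at most $2N\mu$ edges join different $\kappa$-components.

*Proof.* Let $M$ be the number of these edges. Let $N_1$ and $N_2$ be the numbers of singleton and non-singleton components. A vertex of a non-singleton component has at least $\kappa$ edges inside it, and hence at least $\kappa/\mu$ neighbors there. Therefore $N_2\le N\mu/\kappa$. All $\Delta$ edges of a singleton are counted in $M$, so $N_1\le 2M/\Delta$. Consequently,
$$M\le\kappa(N_1+N_2)\le M/2+N\mu. \qquad\blacksquare$$

**Lemma 6.** W.h.p., in $O(1)$ rounds the coordinator learns $\mathcal P_\lambda$ and $F$.

**Algorithm $\mathsf{StrongComponents}$.** Sample every edge independently with probability $1/q$, and send the sample $\Gamma$ to the coordinator. The coordinator computes the partition $\mathcal P'$ of $(V,\Gamma)$ into $(2\lambda/q)$-components. Next, it receives all edges of $G$ that join different members of $\mathcal P'$. These edges form the contracted graph $G/\mathcal P'$, whose $\lambda$-components it outputs.

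**Analysis.** W.h.p., $|\Gamma|=O(N\Delta/q)=O(NL^4)$. We show that, w.h.p., $\mathcal P'$ lies between $\mathcal P_{6\lambda}$ and $\mathcal P_\lambda$.

Fix a run of the splitting process for $\mathcal P_\lambda$. It uses fewer than $N$ cuts, each with fewer than $\lambda$ edges. By Fact A.1, w.h.p. each of these cuts contains fewer than $2\lambda/q$ edges of $\Gamma$. No split can then divide a member of $\mathcal P'$. Hence $\mathcal P'$ refines $\mathcal P_\lambda$.

Now apply Lemma A.3 with $\eta=1/2$ to the subgraphs induced by the members of $\mathcal P_{6\lambda}$. Every cut of each of them contains at least $3\lambda/q$ edges of $\Gamma$. Hence $\mathcal P_{6\lambda}$ refines $\mathcal P'$. Since $6\lambda\le\Delta/4$, Claim 5 shows that the coordinator receives at most $2N\mu$ edges in the second step. They include $F$.

It remains to verify the output. Contraction does not decrease edge connectivity. So every $\lambda$-component of $G/\mathcal P'$ corresponds to a union $U$ of members of $\mathcal P_\lambda$. Suppose that $U$ contains two or more members. The first split of the fixed process that divides $U$ gives a cut of $G[U]$ with fewer than $\lambda$ edges. This cut divides no member of $\mathcal P'$, so it survives the contraction, a contradiction. $\blacksquare$

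### 2.2 A Thin Spanning Forest

From now on, a *component* is a member of $\mathcal P_\lambda$, and
$$c(U)=|\delta_{E_{dense}}(U)| .$$

**Lemma 7.** W.h.p., in $O(1)$ rounds the coordinator computes a forest $T\subseteq E_{dense}$ that consists of one spanning tree for each component and satisfies
$$|\delta_T(U)|\le\frac\varepsilon q\,c(U)\qquad\text{for all }U\subseteq V.$$

*Proof.* Sample the dense edges with probability $\rho=\varepsilon/(2q)$, and send the $O(NL^4)$ sampled edges to the coordinator. We have $\rho\lambda=32CL^3$, so Lemma A.3 applies with $\eta=1/2$. For every $U$, between $\rho c(U)/2$ and $3\rho c(U)/2$ sampled edges cross $U$. By the lower bound, the sample connects each component. By the upper bound, any maximal spanning forest of the sample has the required property. $\blacksquare$

The forest is only used for accounting. Its edges will be assigned to groups like all other dense edges.

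**Definition 8.** A vector $x\in\mathbb R^V$ is *balanced* if it sums to zero on each component. It is *$\beta$-small* if
$$|x(U)|\le\beta\cdot\frac\varepsilon q\,c(U)\qquad\text{for all }U\subseteq V.$$

Every $\beta$-small vector is balanced, because $c$ vanishes on components. The sum of a $\beta$-small vector and a $\beta'$-small vector is $(\beta+\beta')$-small.

For a balanced $x$ there is a unique $\tau(x)\in\mathbb R^T$ with $\partial\tau(x)=x$. Its value on an edge $t$ is $x(U_t)$, where $U_t$ is the vertex set of the tree of $T-t$ that contains the head of $t$. The map $\tau$ is linear and sends integer vectors to integer vectors. We call $\tau(x)$ the *tree coordinates* of $x$.

**Observation 9.** If $y\in\mathbb R^T$ and $\|y\|_\infty\le\beta$, then $\partial y$ is $\beta$-small.

*Proof.* We have $|\partial y(U)|\le\beta|\delta_T(U)|$, and Lemma 7 bounds the right side. $\blacksquare$

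## 3 Handling the Sparse Edges

Ideally, group $i$ would receive a $p_i$ fraction of $F$ at every vertex. The next lemma comes close enough to this.

**Lemma 10.** Without further communication, the coordinator can partition $F$ into sets $F_i$, $i\in\{0,1\}^\ell$, such that every vector $\partial F_i-p_i\,\partial F$ is $3$-small.

**Algorithm $\mathsf{SplitSparse}$.** The vector $\Delta\sigma-\partial F=\partial E_{dense}$ is integral and balanced, and the coordinator knows it. Define an integer vector $\varphi$ on $F\cup T$ to be $1$ on $F$ and $\tau(\Delta\sigma-\partial F)$ on $T$. Then $\partial\varphi=\Delta\sigma$.

For a binary string $u$ of length at most $\ell$, let $D_u$ be the sum of $d_i$ over all $i$ with prefix $u$. The coordinator computes integer vectors $\varphi_u$ with $\partial\varphi_u=D_u\sigma$, starting with $\varphi$ for the empty string.

Given $\varphi_u$, the vector $(D_{u0}/D_u)\varphi_u$ has the integral boundary $D_{u0}\sigma$. Round it by Fact A.4 to obtain $\varphi_{u0}$, and put $\varphi_{u1}=\varphi_u-\varphi_{u0}$. Finally, let $F_i=\{e\in F:\varphi_i(e)=1\}$.

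**Analysis.** On an edge of $F$, the value $0$ is passed to both children, and the value $1$ is passed to exactly one child. So the sets $F_i$ partition $F$.

Let $\xi_u=\|\varphi_u-(D_u/\Delta)\varphi\|_\infty$, which is zero for the empty string. For either child $u'$ of $u$, the vector $\varphi_{u'}$ is within $1$ of $(D_{u'}/D_u)\varphi_u$ in every coordinate. The two children have equally many leaves, and the $d_i$ are within a factor of two of each other. Thus $D_{u'}/D_u\le2/3$, and
$$\xi_{u'}\le\tfrac23\,\xi_u+1 .$$
By induction, $\xi_u\le3$ for all $u$.

Since $\partial\varphi_i=d_i\sigma=p_i\,\partial\varphi$, separating the coordinates in $F$ from those in $T$ gives
$$\partial F_i-p_i\,\partial F=\partial\big((p_i\varphi-\varphi_i)|_T\big).$$
This vector is $3$-small by Observation 9.

The coordinator visits the strings in depth-first order. It stores one label for each edge of $F$, and the $T$-coordinates of $O(\ell)$ vectors. This takes $O(N\mu+NL)$ words. $\blacksquare$

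## 4 Handling the Dense Edges

This section proves the exact splitting lemma, from which Theorem 3 follows.

**Lemma 11.** W.h.p., in $O(1)$ rounds one can partition $E$ into sets $H^*_i$, $i\in\{0,1\}^\ell$, such that $H_i^*$ is a $d_i$-regular spanning subgraph.

We write $i^k$ for the string $i$ with its $k$-th bit flipped.

### 4.1 A Random Initial Assignment

Every dense edge independently picks a label $(i,k)$, where $i\in\{0,1\}^\ell$ and $1\le k\le\ell$. The label $(i,k)$ has probability $p_i/\ell$. Let $R_{i,k}$ be the set of edges with this label, and define
$$H_i=F_i\cup\bigcup_{k=1}^{\ell}R_{i,k},\qquad b_i=\partial H_i-d_i\sigma .$$
The set $H_i$ is the initial content of group $i$, and $b_i$ is its error. The set $R_{i,k}$ is the supply that group $i$ may give to group $i^k$.

By (1), $(p_i/\ell)\lambda\ge C_0L^3/2=CL/\varepsilon^2$. So we may apply Lemma A.3 with $\eta=\varepsilon$ to each $R_{i,k}$. W.h.p., for all $i$, $k$ and $U$, and for both $\ast\in\{in,out\}$,
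$$\Big|\,|\delta^{\ast}_{R_{i,k}}(U)|-\frac{p_i}\ell\,|\delta^{\ast}_{E_{dense}}(U)|\,\Big|\le\varepsilon\,\frac{p_i}\ell\,c(U). \tag{2}$$
Also, w.h.p., $|R_{i,k}|=O(NL^4/\ell)$ for all $i$ and $k$. We assume these events for the rest of the section.

**Claim 12.** The vectors $b_i$ are integral and $7$-small, and $\sum_i b_i=0$.

*Proof.* Integrality is clear, and $\sum_i b_i=\partial E-\Delta\sigma=0$. Since $d_i\sigma=p_i(\partial F+\partial E_{dense})$,
$$b_i=(\partial F_i-p_i\,\partial F)+\sum_{k=1}^\ell\Big(\partial R_{i,k}-\frac{p_i}\ell\,\partial E_{dense}\Big).$$
The first term is $3$-small by Lemma 10. By (2) and (1), the sum over $k$ has absolute value at most $2\varepsilon p_i\,c(U)\le4\varepsilon c(U)/q$ on each set $U$. So it is $4$-small. $\blacksquare$

### 4.2 Planning the Transfers

**Lemma 13.** There are integral $8$-small vectors $g_{i,k}$ such that
$$g_{i,k}=-g_{i^k,k}\qquad\text{and}\qquad\sum_{k=1}^\ell g_{i,k}=b_i .$$
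Moreover, for each $t\in T$, all the numbers $\tau(g_{i,k})_t$ can be computed from the $q$ numbers $\tau(b_i)_t$ alone, in polynomial time and $O(q\ell)$ words.

*Proof.* We first construct fractional transfers. Put $B_i^{(0)}=b_i$, and for $k=1,\dots,\ell$ let
$$B_i^{(k)}=\frac{B_i^{(k-1)}+B_{i^k}^{(k-1)}}2,\qquad f_{i,k}=B_i^{(k-1)}-B_i^{(k)}=\frac{B_i^{(k-1)}-B_{i^k}^{(k-1)}}2 .$$
Each $B_i^{(k)}$ is an average of some of the vectors $b_j$, so it is $7$-small. Hence $f_{i,k}$ is $7$-small as well. Clearly $f_{i,k}=-f_{i^k,k}$. The vector $B_i^{(\ell)}$ is the average of all the $b_j$, which is zero. By telescoping, $\sum_kf_{i,k}=b_i$.

Now fix $t\in T$. By linearity of $\tau$, the numbers $\tau(f_{i,k})_t$ are obtained from the numbers $\tau(b_i)_t$ by the same recurrence. View $\tau(f_{i,k})_t$ as the flow from $i$ to $i^k$ in the $\ell$-dimensional hypercube. The net outflow at node $i$ is the integer $\tau(b_i)_t$. By Fact A.4, we can round this flow to integers $\gamma_{i,k}(t)$ with
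$$\gamma_{i,k}(t)=-\gamma_{i^k,k}(t),\qquad\sum_k\gamma_{i,k}(t)=\tau(b_i)_t,\qquad|\gamma_{i,k}(t)-\tau(f_{i,k})_t|\le1 .$$

Do this separately for every $t$, and put $g_{i,k}=\partial\gamma_{i,k}$. These vectors are integral, and they satisfy the two required identities. Finally,
$$g_{i,k}=f_{i,k}+\partial\big(\gamma_{i,k}-\tau(f_{i,k})\big),$$
and the last term is $1$-small by Observation 9. $\blacksquare$

### 4.3 Exchanging Edges

**Lemma 14.** Let $j=i^k$. There are sets $X\subseteq R_{i,k}$ and $Y\subseteq R_{j,k}$ with $\partial X-\partial Y=g_{i,k}$. They can be found by one maximum flow computation on $R_{i,k}\cup R_{j,k}$.

*Proof.* Consider the directed graph formed by $R_{i,k}$ and the reversals of the edges of $R_{j,k}$. By (2) and (1), the number of its arcs that enter a set $U$ is
$$
\begin{aligned}
|\delta^{in}_{R_{i,k}}(U)|+|\delta^{out}_{R_{j,k}}(U)|
&\ge\frac{|\delta^{in}_{E_{dense}}(U)|+|\delta^{out}_{E_{dense}}(U)|}{2q\ell}-\frac{4\varepsilon\,c(U)}{q\ell}\\
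&=\Big(\frac12-4\varepsilon\Big)\frac{c(U)}{q\ell}\ \ge\ \frac{c(U)}{4q\ell}.
\end{aligned}
$$
On the other hand, $g_{i,k}$ is $8$-small, so $g_{i,k}(V)=0$ and
$$g_{i,k}(U)\le\frac{8\varepsilon\,c(U)}q=\frac{c(U)}{4qL}\le\frac{c(U)}{4q\ell}.$$
By Fact A.5, some set of arcs has boundary $g_{i,k}$. Let $X$ consist of its arcs from $R_{i,k}$, and let $Y$ consist of the edges of $R_{j,k}$ whose reversals it contains. $\blacksquare$

*Proof of Lemma 11.* For every hypercube edge $\{i,j\}$, where $j=i^k$ and the $k$-th bit of $i$ is $0$, apply Lemma 14. Move $X$ from group $i$ to group $j$, and move $Y$ from group $j$ to group $i$. This subtracts $g_{i,k}$ from the boundary of group $i$, and subtracts $-g_{i,k}=g_{j,k}$ from the boundary of group $j$.

Each set $R_{i,k}$ takes part in exactly one exchange. Hence the exchanges involve disjoint sets of edges and can be performed together. The resulting groups $H_i^*$ partition $E$, and
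$$\partial H_i^*=\partial H_i-\sum_kg_{i,k}=\partial H_i-b_i=d_i\sigma .$$

We now describe the implementation. Group $i$ has its own machine, which receives $H_i$ and $T$ and computes $\tau(b_i)$. For each $t\in T$, one task collects the $q$ numbers $\tau(b_i)_t$ and returns the numbers $\gamma_{i,k}(t)$. Such a task needs $O(q\ell)=O(\Delta)=O(N\mu)$ words.

For each $k$ at which $i$ has bit $0$, the machine of group $i$ then receives $R_{i^k,k}$, computes the exchange, and sends the result to the machine of $i^k$. Over all $k$, a machine receives $O(NL^4)$ edges and $O(N\ell)$ numbers.

All this takes $O(1)$ rounds and $O(N(\mu+L^4))$ words per machine. The total memory is $O(N\Delta+Nq\ell)=O(N\Delta)$. The earlier steps respect the same bounds, since $N\mu$ and $NL^4$ are both $O(N\Delta)$. $\blacksquare$

**Optimal coloring of regular graphs.** We can now finish the proof of Theorem 3. The group $H_i^*$ has $Nd_i/2=O(NL^4)$ edges. Its machine partitions it into $d_i$ perfect matchings (Fact A.6). Altogether this gives $\sum_id_i=\Delta$ perfect matchings. $\blacksquare$

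> **Algorithm $\mathsf{ColorRegular}$**
> 1. Compute the $\lambda$-components, the sparse edges $F$ and the thin forest $T$.
> 2. Partition $F$ into the sets $F_i$ at the coordinator.
> 3. Give each dense edge a random label $(i,k)$, and compute the errors $b_i$.
> 4. For each $t\in T$ in parallel, compute and round the hypercube flow of the numbers $\tau(b_i)_t$.
> 5. For each hypercube edge in parallel, exchange edges between its two groups.
> 6. Color each group with its own palette of $d_i$ colors.

## 5 Coloring Graphs with Arbitrary Degrees

### 5.1 Bipartite Graphs with $\Delta$ Colors

Padding $G$ directly to a regular graph could create far more than $m$ edges. Merging low-degree vertices avoids this, but an arbitrary merging could create many parallel edges. We therefore merge at random.

**Lemma 15.** Let $G$ be a simple bipartite graph. W.h.p., in $O(1)$ rounds one can construct a $\Delta$-regular bipartite multigraph $G^+$, with $N$ vertices and multiplicity at most $\mu$, such that
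$$N\le4n,\qquad N\Delta=O(mL),\qquad N\mu=O(nL^2).$$
Each edge of $G$ is represented by its own edge of $G^+$, and adjacent edges of $G$ remain adjacent.

*Proof.* **Merging.** Let $K=\lceil4m/\Delta\rceil$. Since $\Delta\le m\le n\Delta/2$, we have $K=\Theta(m/\Delta)$ and $K=O(n)$. Let $\theta=\Delta/(C'L)$ for a large constant $C'$. Call a vertex *light* if its degree is at most $\theta$. At most $2m/\theta=O(KL)$ vertices are not light.

Create $K$ bins on each side. Every light vertex independently picks a uniformly random bin on its side, and each nonempty bin is merged into one vertex. The degree of a bin is a sum of independent terms in $[0,\theta]$, with mean at most $m/K\le\Delta/4$. By Fact A.1, w.h.p. all bins have degree at most $\Delta$.

Since $G$ is simple, the number of neighbors that a fixed vertex of $G$ has in a fixed bin is a sum of independent indicators, with mean at most $\Delta/K$. W.h.p., all these numbers are at most $\mu_1=O(\Delta/K+L)$. This bounds the multiplicity between a bin and an unmerged vertex.

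For two bins, first expose the choices on the right side. Assume that every right bin has degree at most $\Delta$ and contains at most $\mu_1$ neighbors of each left vertex. The multiplicity between a given left bin and a given right bin is then a sum of independent terms in $[0,\mu_1]$, with mean at most $\Delta/K$. W.h.p., it is $O(\mu_1L)$.

**Padding.** Let $a=\min\{n,\,K+\lceil2m/\theta\rceil\}$. Each side has at most $a$ vertices. Add isolated vertices so that the left side $A$ and the right side $B$ both have exactly $a$. Each side is then missing $Z=a\Delta-m$ edge ends.

Add a set $A'$ of $a$ left vertices and a set $B'$ of $a$ right vertices, both indexed by $\{0,\dots,a-1\}$. List the missing edge ends of $A$, keeping those of the same vertex consecutive. Join the $r$-th one, for $0\le r<Z$, to vertex $r\bmod a$ of $B'$. Join $B$ to $A'$ in the same way.

Vertex $j$ of $A'$ and vertex $j$ of $B'$ now have the same degree $z_j\in\{\lfloor Z/a\rfloor,\lceil Z/a\rceil\}$. Let $s=\Delta-\lceil Z/a\rceil\ge0$. Join each $j\in A'$ to the vertices $j+1,\dots,j+s$ (modulo $a$) of $B'$. Whenever $z_j<\lceil Z/a\rceil$, add one more edge between the two vertices with index $j$.

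The result is $\Delta$-regular. The new edges have multiplicity at most $\lceil\Delta/a\rceil+1$, which is $O(\Delta/K+1)$ because $a=\Omega(K)$.

**Size.** We have $N=4a\le4n$ and $N=O(KL)$, so $N\Delta=O(mL)$. The multiplicity is $\mu=O(L\Delta/K+L^2)$, which gives
$$N\mu=O(\Delta L^2+nL^2)=O(nL^2).$$
All steps are implemented by sorting and prefix sums. $\blacksquare$

*Proof of Theorem 1.* Apply Theorem 3 to $G^+$, with $4n$ in place of $n$, and restrict the coloring to the edges of $G$. The memory per machine is $O(N\mu+NL^4)=O(nL^4)$, and the total memory is $O(N\Delta)=O(mL)$. $\blacksquare$

### 5.2 General Graphs with $\Delta+O(\sqrt{\Delta\log n})$ Colors

*Proof of Theorem 2.* If $\Delta<2L$, one machine collects the graph and colors it with $\Delta+1$ colors. Otherwise, let $h=\lfloor\log_2(\Delta/L)\rfloor$, and let every vertex choose $h$ independent random bits.

For $1\le j\le h$, let $G_j$ consist of the edges whose endpoints' strings first differ at position $j$. The $j$-th bit is a bipartition of $G_j$. Let $G_0$ consist of the edges whose endpoints have equal strings.

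Condition on the bits of a vertex $v$. Since $G$ is simple, the degree of $v$ in $G_j$ is binomial with mean at most $\Delta2^{-j}$, and $\Delta2^{-j}\ge L$. By Fact A.1, w.h.p. the maximum degree of each $G_j$ is at most
$$\Delta2^{-j}+O\big(\sqrt{\Delta2^{-j}L}\big).$$
Similarly, degrees in $G_0$ have mean at most $\Delta2^{-h}<2L$, so w.h.p. they are all $O(L)$.

Color $G_1,\dots,G_h$ in parallel by Theorem 1, and color $G_0$ on one machine by Fact A.6, using disjoint palettes. The number of colors is at most
$$\sum_{j=1}^h\Big(\Delta2^{-j}+O\big(\sqrt{\Delta2^{-j}L}\big)\Big)+O(L)\le\Delta+O(\sqrt{\Delta L}).$$
The subgraphs are edge-disjoint, so the total memory is $O(mL)$. $\blacksquare$

## A Sampling and Flows

**Fact A.1 (Bernstein's inequality).** Let $X$ be a sum of independent random variables in $[0,\theta]$, with $\mathbf E X\le M$. Then, for $s>0$,
$$\Pr[|X-\mathbf EX|>s]\le2\exp\Big(-\frac{s^2}{2\theta(M+s/3)}\Big).$$

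**Fact A.2 (Karger and Stein [14]).** For every integer $\alpha\ge1$, a $\kappa$-edge-connected multigraph on at most $n$ vertices has at most $n^{2\alpha}$ cuts with at most $\alpha\kappa$ edges.

The following is Karger's sampling theorem [13], in a form that also controls each direction of a cut.

**Lemma A.3.** For every $c$ there is an integer $C\ge1$ with the following property. Let $J$ be an oriented multigraph on at most $n$ vertices, each of whose connected components is a singleton or is $\kappa$-edge-connected. Let $R$ contain every edge independently with probability $p$, where $p\kappa\ge CL/\eta^2$ and $0<\eta\le1$. Then, with probability at least $1-n^{-c}$, for every vertex set $U$ and each $W\in\{\delta_J^{in}(U),\delta_J^{out}(U),\delta_J(U)\}$,
$$\big|\,|W\cap R|-p|W|\,\big|\le\eta\,p\,|\delta_J(U)| .$$

*Proof.* The bounds add up over connected components, so it suffices to treat one component and take a union bound. Consider a cut whose size is in $[\alpha\kappa,(\alpha+1)\kappa)$, for an integer $\alpha\ge1$. Apply Fact A.1 with $\theta=1$, $M=p|\delta_J(U)|$ and $s=\eta M$. Each of the three inequalities fails with probability at most
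$$2e^{-\eta^2M/3}\le2e^{-\alpha CL/3}.$$
By Fact A.2, there are at most $n^{2\alpha+2}$ such cuts. The total failure probability is therefore at most
$$n\sum_{\alpha\ge1}6\,n^{2\alpha+2}e^{-\alpha CL/3},$$
which is at most $n^{-c}$ when $C$ is large enough. $\blacksquare$

**Fact A.4 (flow rounding).** Let $y$ be a rational vector on the arcs of a directed multigraph, with $\partial y$ integral. In polynomial time and linear space, one can find $y'$ with $\partial y'=\partial y$ and $y'_e\in\{\lfloor y_e\rfloor,\lceil y_e\rceil\}$ for all $e$.

Indeed, no vertex meets exactly one fractional arc. So as long as fractional arcs remain, they contain a cycle (ignoring directions), around which flow can be pushed until one more arc becomes integral.

**Fact A.5 (Gale [9], with integrality of flows).** Let $J$ be a directed multigraph and let $g\in\mathbb Z^V$ satisfy $g(V)=0$. There is an arc set with boundary $g$ if and only if $g(U)\le|\delta_J^{in}(U)|$ for all $U\subseteq V$. Such a set can be found by one maximum flow computation.

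**Fact A.6 ([18, 5, 24, 21]).** In polynomial time and linear space, one can edge color a bipartite multigraph of maximum degree $d$ with $d$ colors, and a simple graph of maximum degree $d$ with $d+1$ colors.
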